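\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf ALL--INSTANTON CALCULUS FOR $N=2$ GAUGE THEORIES\\[2mm]
ON ALE MANIFOLDS OF TYPE $D$ AND $E$}

\vskip 1.2cm
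{\bf ABSTRACT}
\end{center}

\noindent
We compute, to all orders in the instanton number, the partition function and
$\langle\Tr\phi^2\rangle$ of $N=2$ $SU(2)$ super Yang--Mills theory on the ALE
resolution of $\C^2/\G$, for every finite $\G\subset SU(2)$ and every holonomy at
infinity. Abelian holonomies give a lattice sum of flat--space Nekrasov functions, which
becomes a theta function when the $\Omega$--background is removed. Each irreducible
holonomy, including that of the standard embedding, is a single residue of an abelian one.

\section{Introduction}

The Coulomb branch of $N=2$ super Yang--Mills (SYM) theory is one of the few places where
the whole instanton series of a four--dimensional gauge theory is under control. On flat
space the low--energy dynamics was determined by Seiberg and Witten \cite{SW}. Nekrasov
later reduced the integration over collective coordinates to a fixed point formula
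\cite{Nek}, and the agreement of the two approaches was proved in \cite{NY1,NO}.

The Asymptotically Locally Euclidean (ALE) manifolds \cite{Kr} are the curved backgrounds
closest to flat space. They resolve the singularities $\C^2/\G$, where
$\G\subset SU(2)$ is a finite group of type $A$, $D$ or $E$, and their gauge instantons
have an ADHM description \cite{KN}. They also bring in a new boundary datum, the holonomy
of the gauge field on $S^3/\G$. Bellisai and Travaglini \cite{BT} computed
$\langle1\rangle$ and $\langle\Tr\phi^2\rangle$ on the Coulomb branch for $\G=\Z_2$ and
$c_2=1/2$, the latter in the orbifold limit. They regarded this as a step towards the
standard embedding, where the gauge bundle is the tangent bundle. They also asked whether
Matone's relation \cite{Mat} between Green's functions and the prepotential survives on
ALE spaces.

For cyclic $\G$ the problem has since been solved. Fucito, Morales and Poghossian
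obtained all instanton numbers by an orbifold projection \cite{FMP}. On the resolved
space the partition function is glued from flat--space ones, as on other toric surfaces
\cite{Nek2,GNY,GL}. This was worked out in \cite{BMT,BMTY} and proved by Bruzzo, Pedrini,
Sala and Szabo, who also derived the low--energy limit \cite{BPSS}. The orbifold and
resolved countings are compared in \cite{IMO,Ohk}.

These results rest on a two--dimensional torus of isometries. In types $D$ and $E$ only a
circle is left, and its fixed points are not isolated. In addition the holonomy can be
irreducible, as it is for the standard embedding. The Higgs field must then vanish at
infinity, and there are no abelian configurations on which to localize. Each topological
sector can still be written as a contour integral \cite{MNS}, whose dimension grows with
the charge, and the volumes of the ALE spaces themselves were computed in this way in
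\cite{CJ}. To our knowledge, however, no all--instanton formula has been given in types
$D$ and $E$.\footnote{The analogous question for six--dimensional theories is raised in
\cite{DZL}.}

Here we overcome both difficulties. For every $\G$ we obtain the following results.
\begin{itemize}
\item Equation (\ref{glue}) gives the partition function and all correlators of
$\Tr\phi^2$ and its descendants, for $U(N)$ and any abelian holonomy.
\item Equation (\ref{res}) gives the partition function for any irreducible $U(2)$
holonomy as one residue of (\ref{glue}).
\item Equation (\ref{matone}) is an exact Matone relation for any $SU(2)$ holonomy.
\item Equation (\ref{theta}) expresses the $SU(2)$ Coulomb branch correlators, without
$\Omega$--background, in closed form through the Seiberg--Witten prepotential.
\end{itemize}
The correlators of \cite{BT} are the first terms of these series for $\G=\Z_2$. We also
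show that the dependence on the Eguchi--Hanson radius reported there cancels.

Section 2 fixes the definitions and states the known facts we use. Section 3 treats
abelian holonomies and section 4 irreducible ones. In section 5 we derive the Matone
relation and the low--energy limit, compare with \cite{BT}, and work out $D_4$ and $E_8$
at two instantons. The last section describes what remains open.

\section{Description of the model}

Let $\G\neq1$, let $Q$ be its defining representation, and let $S=\bigoplus S_n$ be the
polynomial ring $\C[z_1,z_2]$. The background is the minimal resolution $X$ of
$\C^2/\G$. Its $r$ exceptional curves span the root lattice of $\G$, and
$H^2(X,\Z)$ is the weight lattice. We write $(\ ,\ )$ for minus the intersection form, so
that roots have $(\xi,\xi)=2$. The scalar rotation of $\C^2$ lifts to $X$. We call it
\emph{the circle}, denote its weight on the tangent space of $\C^2$ by $\eps$, and put
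$\hbar=2\eps$. A character of weight $w$ is written $e^w$.

All integrals are equivariant. On a smooth variety with compact fixed locus they are
defined by the fixed point formula. They commute with proper equivariant push--forward,
and with restriction to a subtorus whose fixed locus is still compact. The Euler class is
denoted by $\eu$.

Let $\eps_1,\eps_2$ be the equivariant Chern roots of $TX$. The holomorphic symplectic
form gives $\eps_1+\eps_2=\hbar$. We lift $\lambda\in H^2(X,\Z)$ to an equivariant class
by writing it as a rational combination of exceptional curves. Then
\begin{equation}\label{basic}
\int_X1=\frac1{|\G|\eps^2},\qquad \int_X\lambda=0,\qquad
\int_X\lambda\lambda'=-(\lambda,\lambda'),\qquad \int_X\eps_1\eps_2=r+1 .
\end{equation}

In types $D_r,E_6,E_7,E_8$ there is a central curve $C_0$ with three legs $C_{b,j}$,
$1\le j<p_b$, where $(p_1,p_2,p_3)=(2,2,r-2)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. The curve
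$C_0$ contains three fixed points, so it is fixed pointwise. The other fixed points are
the outer poles $P_{b,j}$ of the $C_{b,j}$, and $\eps_1+\eps_2=\hbar$ determines their
weights one after the other. Let $h$ be the point class of $C_0$, and let
$\lambda=n_0C_0+\sum n_{b,j}C_{b,j}$, with $n_{b,p_b}=0$. The restrictions are
\begin{equation}\label{restr}
\begin{aligned}
C_0:&\quad (\eps_1,\eps_2)=(2h,\hbar-2h), &&\lambda=n_0(\hbar-2h)+\textstyle\sum_bn_{b,1}h,\\
P_{b,j}:&\quad (\eps_1,\eps_2)=(-j\hbar,(j+1)\hbar), &&\lambda=\big((j+1)n_{b,j}-jn_{b,j+1}\big)\hbar,
\end{aligned}
\end{equation}
and integration over $X$ is the elementary operation
\begin{equation}\label{intX}
\int_Xf=\frac{d}{dh}\,\frac{f|_{C_0}}{\hbar-2h}\bigg|_{h=0}
-\sum_{b=1}^3\sum_{j=1}^{p_b-1}\frac{f|_{P_{b,j}}}{j(j+1)\hbar^2}.
\end{equation}
The same formulas hold for $\G=\Z_{2p}$ with legs $(p,p,1)$. For cyclic groups of odd
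order all fixed points are isolated.

The holonomy of a $U(N)$ bundle is an $N$--dimensional $\G$--module $W$. Given another
$\G$--module $V$, the ADHM data are $\G$--equivariant maps $B:V\to Q\otimes V$,
$I:W\to V$, $J:V\to W$ with $[B_1,B_2]+IJ=0$. For a generic stability parameter $\zeta$,
their quotient by ${\rm Aut}_\G V$ is a smooth variety $M=M_\zeta(V,W)$. It has a proper
map $\pi$ to the affine quotient $M_0$ \cite{Nak94}. Its dimension is the even number
\begin{equation}\label{dim}
\dim M=\langle V,W+U\rangle_\G,\qquad U=W+(Q-2)\otimes V,
\end{equation}
where $\langle\ ,\ \rangle_\G$ is the scalar product of characters. The circle acts on
$(B,I,J)$ with weight $\eps$. It fixes only the vertex of $M_0$, so its fixed locus in $M$
is compact. A maximal torus of ${\rm Aut}_\G W$ acts too, and its weights $v_\alpha$ on
$W$ are the eigenvalues of the Higgs field at infinity. In rank two we put $v=v_1-v_2$.
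For $SU(2)$ we have $v_1=-v_2$, and $v=0$ if $W$ is irreducible.

Two chambers of $\zeta$ have a description by sheaves. In the \emph{orbifold chamber},
$M$ parametrizes $\G$--equivariant torsion--free sheaves $E$ on $\PP^2$, framed by
$W\otimes\cO$ on the line at infinity $\ell$, with $H^1(E(-\ell))\cong V$
\cite{NakL,VV}. In the \emph{ALE chamber}, $M$ parametrizes framed torsion--free sheaves
on the compactification $\bar X=X\cup\ell$, which agrees with the orbifold $\PP^2/\G$ near
$\ell$ \cite{KN,Nak07}. In both cases $\Hom(E,E'(-\ell))$ and $\Ext^2(E,E'(-\ell))$ vanish
for framed $E,E'$, and the tangent space is $\Ext^1(E,E(-\ell))$ (see also \cite{BS}).
On $\PP^2$, $\G$--invariant parts of Ext groups are understood. We write
$\ind=\sum(-1)^i\Ext^i$.

Label the irreducible representations of $\G$ by $j=0,\dots,r$, with $j=0$ the trivial
one. Let $\cU_j$ be the $j$--th multiplicity space of the ADHM complex
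$V\to(Q\otimes V)\oplus W\to V$. This is a complex of bundles on $M$, whose rank $u_j$ is
the multiplicity of $j$ in $U$. In the ALE chamber the monad of \cite{KN,Nak07} gives the
class of the universal sheaf $\cE$ on $M\times X$ and the topological charges:
\begin{equation}\label{monad}
[\cE]=\sum_j[\cU_j]\boxtimes[\cR_j],\qquad c_1=\sum_ju_jc_1(\cR_j),\qquad
k=\frac{\dim V}{|\G|}-\sum_ju_j\int_{\bar X}\ch_2\cR_j .
\end{equation}
Here $k=-\int_{\bar X}\ch_2E$ is the instanton number, the $\cR_j$ are the tautological
bundles, $\cR_0=\cO$, and the $c_1(\cR_j)$ with $j\ne0$ are a basis of $H^2(X,\Z)$.

As is standard \cite{Nek,FMP,BPSS}, we define instanton--dominated Green's functions, at
fixed $W$ and $c_1$, by equivariant integration in the ALE chamber:
\begin{equation}\label{def}
\langle O\rangle_W=\sum_kq^k\int_MO,\qquad
\Tr\phi^2(P)=2\ch_2\cE|_P,\qquad O_\kappa=-\int_X\kappa\,\ch_2\cE .
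\end{equation}
Here $q\propto\Lambda^{2N}$, $P$ is a fixed point of $X$, and $\kappa$ is any equivariant
class on $X$. All series in $q$ and $\kappa$ are formal.

The number $Z(V,W)=\int_M1$ is the same in all chambers. This is well known, and the
argument is short. Deform the ADHM equation to $[B_1,B_2]+IJ=t\zeta'$, where $\zeta'$ is
central and generic and $t$ has weight $\hbar$. The total space $\tilde M_\zeta$ is smooth
over the $t$--line, so $\int_M1=\hbar\int_{\tilde M_\zeta}1$. For $t\neq0$ all solutions
are simple, hence stable for every $\zeta$. The proper map from $\tilde M_\zeta$ to the
affine quotient is therefore an isomorphism over $t\ne0$. It sends the fundamental class
to that of the closure of $\{t\neq0\}$, which does not involve $\zeta$.

Our last input is the flat--space partition function \cite{Nek,NY1}, a sum over
$N$--tuples of Young diagrams:
\begin{equation}\label{nek}
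\cZ(\eps_1,\eps_2,\vec v;q)=\sum_{\vec Y}q^{|\vec Y|}
\prod_{\alpha,\beta}\prod_{b\in Y_\alpha}
\frac1{E_{\alpha\beta}(b)\,(\eps_1+\eps_2-E_{\alpha\beta}(b))}
=\exp\frac{\cF(\eps_1,\eps_2,\vec v;q)}{\eps_1\eps_2}.
\end{equation}
Here $E_{\alpha\beta}(b)=v_\beta-v_\alpha-l_{Y_\beta}(b)\eps_1+(a_{Y_\alpha}(b)+1)\eps_2$,
with $a$ and $l$ the arm and leg lengths. The coefficients of $\cF$ are symmetric in
$\eps_1,\eps_2$ and regular at $\eps_1=\eps_2=0$ \cite{NY1}. Hence their denominators
contain only factors $v_\alpha-v_\beta+i\eps_1+j\eps_2$ with $\alpha\neq\beta$, and $\cF$
can be evaluated on the classes (\ref{restr}). For $N=2$, with
$s=(\eps_1+\eps_2)^2-v^2$ and $\omega=\eps_1\eps_2$, and in units $\eps_1+\eps_2=1$,
\begin{equation}\label{F2}
\cF=\frac{2q}{s}+\frac{(5s-12-2\omega)\,q^2}{s^2\,[\,s^2+(3-2\omega)s+\omega(6+\omega)\,]}+O(q^3).
\end{equation}

\section{Abelian holonomies and the integration over collective coordinates}

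We begin with the abelian backgrounds. Outside the exceptional curves, the line bundle of
class $\lambda$ pulls back to $\chi_\lambda\otimes\cO$ on $\C^2\setminus0$, for a
character $\chi_\lambda$ of $\G$. The map $\lambda\mapsto\chi_\lambda$ identifies weights
modulo roots with characters. The bundle therefore extends to a framed line bundle
$L_\lambda$ on $\bar X$, and we let the circle act trivially on its framing. The power
$L_\lambda^{|\G|}$ has an invariant meromorphic section whose divisor is exceptional. So
the equivariant Chern class of $L_\lambda$ is the lift of $\lambda$ chosen above.

Let $H(\lambda)$ be the list of weights of the zero--modes $H^1(\bar X,L_\lambda(-\ell))$.
To find it, compare $L_\lambda(-\ell)$ with the sheaf $\chi_\lambda\otimes\cO(-\ell)$ on
$\PP^2/\G$, which has no cohomology. The two agree near $\ell$, so they have the same
local cohomology there. The Euler characteristic of $L_\lambda(-\ell)$ on $\bar X$ is thus
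that of $L_\lambda$ on $X$ minus the character of $(\chi_\lambda\otimes S)^\G$. The
Lefschetz and Molien formulas give
\begin{equation}\label{H}
\sum_{w\in H(\lambda)}e^w=\frac1{|\G|}\sum_{\gamma\in\G}
\frac{\chi_\lambda(\gamma)}{\det(1-e^{-\eps}\gamma)}
-\int_X\frac{\eps_1\eps_2\,e^\lambda}{(1-e^{-\eps_1})(1-e^{-\eps_2})}.
\end{equation}
The list $H(0)$ is empty because the singularity is rational. Subtracting (\ref{H}) at
$\lambda=0$ and letting $\eps\to0$, we count the zero--modes:
\begin{equation}\label{count}
|H(\lambda)|=|H(-\lambda)|=\tfrac12(\lambda,\lambda)-\Delta(\chi_\lambda),\qquad
\Delta(\chi)=\frac1{|\G|}\sum_{\gamma\ne1}\frac{1-\chi(\gamma)}{2-{\rm tr}\,\gamma}.
\end{equation}

Now let $W=\chi_1\oplus\dots\oplus\chi_N$ be a sum of characters, and localize first with
respect to the $v_\alpha$. A fixed sheaf splits into framed sheaves of rank one,
\begin{equation}
E=\bigoplus_\alpha\cI_{Z_\alpha}\otimes L_\alpha,\qquad
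L_\alpha=L_{\lambda_\alpha}e^{v_\alpha},\qquad \chi_{\lambda_\alpha}=\chi_\alpha,\qquad
\sum_\alpha\lambda_\alpha=c_1 ,
\end{equation}
where $Z_\alpha\subset X$ is a subscheme of finite length $n_\alpha$. The components of
the fixed locus are the products $\prod_\alpha\Hilb^{n_\alpha}X$. On them
$k=\sum_\alpha(n_\alpha+\frac12(\lambda_\alpha,\lambda_\alpha))$ and
$-\ch_2\cE=\sum_\alpha([Z_\alpha]-\frac12(v_\alpha+\lambda_\alpha)^2)$. Put
$G_\alpha=L_\alpha|_{Z_\alpha}$. By additivity of the index, the normal bundle is the sum
over $\alpha\ne\beta$ of
\begin{equation}
e^{v_\beta-v_\alpha}H^1\big(L_{\lambda_\beta-\lambda_\alpha}(-\ell)\big)+K_{\alpha\beta},\quad
K_{\alpha\beta}=\ind(L_\alpha,G_\beta)+\ind(G_\alpha,L_\beta)-\ind(G_\alpha,G_\beta).
\end{equation}
The first term is a constant representation. What remains to be computed is the case
$Y=X$ of
\begin{equation}\label{Psi}
\Psi(Y)=\sum_{\vec n}q^{\sum n_\alpha}\int_{\prod\Hilb^{n_\alpha}Y}
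\frac{\exp\sum_\alpha\int_Y\kappa\,[Z_\alpha]}{\prod_{\alpha\ne\beta}\eu(K_{\alpha\beta})}.
\end{equation}
This expression makes sense on any smooth surface $Y$ with a torus action with compact
fixed locus, equivariant line bundles $L_\alpha$ and a class $\kappa$. After expansion in
$1/(v_\alpha-v_\beta)$, its integrands are ordinary equivariant classes. We claim that
\begin{equation}\label{claim}
\log\Psi(X)=\int_X\cF(\eps_1,\eps_2,\vec v+\vec\lambda;q\,e^\kappa).
\end{equation}

To prove this, localize (\ref{Psi}) with respect to the circle. An invariant finite
subscheme is supported on fixed points. It is therefore a disjoint union of pieces, one
for each component of the fixed locus of $X$. Sheaves with disjoint supports have no Ext
groups between them, so $K_{\alpha\beta}$ is the sum of the contributions of the pieces.
The same is true of $[Z_\alpha]$ and of the tangent space to the Hilbert scheme. Hence
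$\Psi(X)$ is a product over the fixed components, and each factor depends only on the
formal neighbourhood of its component.\footnote{For isolated fixed points this is the
argument of \cite{GNY,GL}.}

At an isolated fixed point the action can be linearized, and each $L_\alpha$ is trivial up
to a character. The factor is then $\Psi(\C^2)$. This is
$\cZ(\eps_1,\eps_2,\vec v+\vec\lambda;qe^\kappa)$ with all classes restricted to the
point. The specialization from the two--torus of $\C^2$ is legitimate, because both
tangent weights are non--zero and the fixed loci stay compact. By (\ref{nek}), the
logarithm of the factor is the contribution of the point to the right side of
(\ref{claim}).

For the curve $C_0$ we use a symmetry which exists only locally. The normal weight $\hbar$
is positive, so the points which flow to $C_0$ form an open subset of $X$. By the theorem
of Bia\l ynicki-Birula \cite{BB}, it is an equivariant bundle of affine lines over $C_0$.
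An automorphism of the line which commutes with scaling is linear, so this open set is
equivariantly isomorphic to the normal bundle $T^*\PP^1$. The factor of $C_0$ is thus
$\Psi(T^*\PP^1)$. But $T^*\PP^1$ has a second circle, which rotates the base, and
$L_\alpha$ and $\kappa$ lift to the two--torus. This torus has two isolated fixed points,
so the previous paragraph proves (\ref{claim}) for $T^*\PP^1$. Restricting both sides to
the original circle gives the contribution of $C_0$ to the right side of (\ref{claim}).
This proves the claim.

Collecting all factors, we find
\begin{equation}\label{glue}
\boxed{\ \langle e^{O_\kappa}\rangle_W=\sum_{\vec\lambda}
\frac{q^{\frac12\sum_\alpha(\lambda_\alpha,\lambda_\alpha)}\,
\exp\displaystyle\int_X\Big[\cF(\eps_1,\eps_2,\vec v+\vec\lambda;qe^\kappa)
-\frac\kappa2\sum_\alpha(v_\alpha+\lambda_\alpha)^2\Big]}
{\prod_{\alpha\ne\beta}\prod_{w\in H(\lambda_\beta-\lambda_\alpha)}(v_\beta-v_\alpha+w)}\ }
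\end{equation}
The sum runs over weights with $\chi_{\lambda_\alpha}=\chi_\alpha$ and
$\sum\lambda_\alpha=c_1$, and it is finite at each order in $q$. Every ingredient is
explicit by (\ref{restr}), (\ref{intX}), (\ref{nek}) and (\ref{H}). The central curve
contributes $\cF$ and its first derivatives at $(\eps_1,\eps_2)=(0,\hbar)$. This is the
Nekrasov--Shatashvili limit, as expected on physical grounds for a fixed surface
\cite{NS}.

\section{Irreducible holonomies and the standard embedding}

Let $\G$ be non--abelian, and let $\rho$ be an irreducible representation of dimension
two. On flat space the residues of $\cZ$ in $v$ reproduce $\cZ$ itself, which is
Zamolodchikov's recursion \cite{Zam,Pog}. We shall see that on $X$ a residue can instead
change the holonomy. The mechanism is related to Nakajima's transversal slices in quiver
varieties \cite{Nak01}, but we give a direct derivation. Since $Z(V,W)$ does not depend on
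the chamber, we work on the orbifold.

Twisting by a character gives $Z(V\otimes\chi,W\otimes\chi)=Z(V,W)$. Up to such a twist,
the character tables show that $\rho$ is one of the following subspaces of $S_m$. The
constant $c_\rho$ is derived below.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\G&\rho&m&c_\rho\\ \hline
\text{any}&Q=S_1&1&\hbar\\
D_{p+2}&{\rm span}(z_1^m,z_2^m)&1\le m\le p/2&
(-1)^l(2l+1)!\,\hbar^{2l+1},\ \ l=\lfloor\frac{m-1}2\rfloor\\
E_7&\text{the doublet in }S_4={\bf2}+{\bf3}&4&\hbar\\
E_8&\text{the doublet $Q'$ in }S_7={\bf2}+{\bf6}&7&-42\,\hbar^3
\end{array}
\end{equation}
In each case $\rho$ does not occur in $S_n$ for $n<m$.

Call an ideal of $S$ \emph{admissible of degree $n$} if it is $\G$--invariant and
generated by two coprime non--constant forms whose degrees add up to $n$. We first show
that $(\rho)$ is the only admissible ideal of degree $2m$. The zeros of a semi--invariant
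form are a union of $\G$--orbits on $\PP^1$. The two smallest orbits have sizes $(2,p)$,
$(4,4)$, $(6,8)$, $(12,20)$ for $D_{p+2},E_6,E_7,E_8$. In the last two rows of
(\ref{table}), a common factor of $\rho$ would be a semi--invariant of degree at most $m$,
and there is none. The first two rows are clearly coprime. So $(\rho)$ is admissible.

Conversely, the generators of an admissible ideal can be chosen to span a representation.
If it is reducible, they can be taken to be coprime semi--invariants. Their degrees then
add up to at least $p+2$, $8$, $14$, $32$, which exceeds $2m$. If it is irreducible, it is
a doublet in $S_m$. In type $E$ this must be $\rho$. In type $D$ the monomials of $S_m$
have distinct characters under the diagonal subgroup $\Z_{2p}$. The doublet is then
spanned by two coprime monomials, and again equals $\rho$.

The quotient $V_\rho=S/(\rho)$ is a complete intersection of dimension $m^2$. Its top
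degree is $2m-2$ and is spanned by the Jacobian of the generators, which transforms as
$\det\rho$. Multiplication into the top degree is a perfect pairing. Since
$\rho^*\otimes\det\rho=\rho$, the absence of $\rho$ in degrees below $m$ implies that
$\rho$ does not occur in $V_\rho$ at all.

We now study the poles of $Z(V',W)$, where $W=W_1\oplus W_2=1\oplus\det\rho$. Fix an
integer $n>0$. Inside the two--torus $T$ with parameters $(\eps,v)$, let $T'$ be the
subgroup on which $\delta=n\eps-v$ vanishes. We need its fixed locus.

Let $F$ be a locally free framed sheaf fixed by $T'$. The conormal bundle of $\ell$ has
weight $\eps$. Consider the exact sequences
\[
H^1(F(-(i+1)\ell))\to H^1(F(-i\ell))\to H^1(\ell,W\otimes\cO(-i))\,e^{i\eps}.
\]
Since $H^1(F(-i\ell))=0$ for large $i$, they show that every weight of $H^1(F(-\ell))$ has
the form $v_\alpha+i\eps$ with $i>0$. None of these equals $v_2$. Hence the connecting map
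$W\to H^1(F(-\ell))$ vanishes on $W_2$. So $W_2$ extends to a section of $F$, uniquely
because $H^0(F(-\ell))=0$. Its zero scheme is invariant and misses $\ell$, so it is
supported at the origin, and we obtain
\begin{equation}\label{serre}
0\to W_2\otimes\cO\to F\to W_1\otimes\cI\to0 .
\end{equation}
If the section has no zero, $F$ is trivial. Otherwise, recall that on $\C^2$ the bundle is
equivariantly $F_0\otimes\cO$, where $F_0$ is its fibre at the origin. The section is then
a pair of coprime forms generating $\cI$. Comparing the weights of $\det F_0$ and $\det W$
shows that $\cI$ is admissible of degree $n$. Also $H^1(F(-\ell))=S/\cI$.

Framed extensions (\ref{serre}) are classified by the $\G$--invariants in
$e^{\hbar-v}\det\rho\otimes(S/\cI)^*$. Only the dual of the top degree $n-2$ is fixed by
$T'$. It is a line, with a coordinate $t$ of weight $\delta$. For $\cI=(\rho)$ this line
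is $\G$--invariant. For $t\neq0$ the extension $F^t$ restricts on $\C^2$ to the Koszul
resolution of $\cI$, so it is locally free and $F^t_0\cong\rho$. Different values of $t$
give different framed bundles, by the uniqueness of the section.

Now let $E$ be any $T'$--fixed point of $M=M(V',W)$. Its double dual $F$ is one of the
bundles just found, and $G=F/E$ is supported at the origin. Moreover
$V'\cong H^1(F(-\ell))\oplus H^0(G)$, so only ideals with $S/\cI\subset V'$ occur. Consider
the proper map from $M$ to the Uhlenbeck space of $\C^2$, which records $F$ and the support
of $G$ \cite{NakL}. If no admissible ideal occurs, the fixed locus $M^{T'}$ maps to the
vertex. It is then compact, and $Z(V',W)$ has no pole at $\delta=0$.

Suppose that exactly one ideal occurs. Then $M^{T'}$ maps to the curve formed by the $F^t$
and the vertex. The $t$--line maps bijectively to this curve, with the split extension
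going to the vertex, and is its normalization. Each component $Y$ of $M^{T'}$ is smooth.
It is therefore either compact, or has a proper surjective $T$--equivariant map $\mu$ to
the $t$--line. With $N_Y$ the normal bundle, localization with respect to $T'$ gives
\begin{equation}
Z(V',W)=\sum_Y\int_Y\frac1{\eu(N_Y)} .
\end{equation}
The compact components are regular at $\delta=0$. For the others, $\mu_*(1/\eu(N_Y))$ is a
power series in $\delta$ whose constant term is the integral over the smooth compact fibre
$\mu^{-1}(1)$. Integration over the line divides by $\delta$. The pole is thus at most
simple, and
\begin{equation}\label{fibre}
\lim_{\delta\to0}\delta\,Z(V',W)=\sum_Y\int_{\mu^{-1}(1)}\frac1{\eu(N_Y)} .
\end{equation}

Take $n=2m$ and $V'=V\oplus V_\rho$. The union of the fibres in (\ref{fibre}) parametrizes
the graded $\G$--equivariant quotients $G$ of $\rho\otimes S$ with $H^0(G)\cong V$. The
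same projective variety is the fixed locus of the circle in $M(V,\rho)$. Indeed, when the
framing is $\rho$ all its weights are equal. The connecting map above then vanishes on the
whole framing, so every fixed bundle is trivial. In both moduli spaces the class of the
tangent bundle along this variety is
\begin{equation}\label{tang}
\Ext^1(F,F(-\ell))+\ind(F,G)+\ind(G,F)-\ind(G,G).
\end{equation}
The last three terms see $F$ only near the origin, and are the same in the two cases. The
first vanishes for the trivial bundle. For $F=F^1$ we have $[F]=[W\otimes\cO]-[V_\rho]$ by
(\ref{serre}), and therefore
\begin{equation}\label{extF}
\Ext^1(F,F(-\ell))=\ind(W\otimes\cO,V_\rho)+\ind(V_\rho,F)
=\Hom_\G(W,V_\rho)+e^\hbar\Hom_\G(V_\rho,F_0).
\end{equation}

The last term is zero, because $\rho$ does not occur in $V_\rho$. An invariant of degree
$2d$ in $V_\rho$ contributes the weight $-d\hbar$ to $\Hom_\G(W_1,V_\rho)$. Its partner
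under the perfect pairing has degree $2m-2-2d$ and contributes $(d+1)\hbar$ to
$\Hom_\G(W_2,V_\rho)$. The only zero weight comes from $d=0$ and is tangent to the
$t$--line. The two normal bundles thus have Euler classes which differ by the constant
\begin{equation}
c_\rho=\hbar\prod_{d>0}\big(-d(d+1)\hbar^2\big),
\end{equation}
with one factor for each non--constant invariant in a homogeneous basis. These invariants
are the $(z_1z_2)^{2i}$ with $0<2i<m$ in type $D$, and the Jacobian, of degree $12$, for
$Q'$. There are none in the other cases. This gives the last column of (\ref{table}), and
(\ref{fibre}) becomes
\begin{equation}
Z(V,\rho)=c_\rho\lim_{v\to m\hbar}(m\hbar-v)\,Z(V\oplus V_\rho,\,1\oplus\det\rho).
\end{equation}

Finally, the Koszul resolution gives $1+\det\rho+(Q-2)\otimes V_\rho=\rho$. The two moduli
spaces therefore have the same $U$. By (\ref{monad}) they have the same $c_1$, and their
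instanton numbers differ by $m^2/|\G|$. Sectors with $V_\rho\not\subset V'$ have no pole.
For every $c_1$ we conclude that
\begin{equation}\label{res}
\boxed{\ \langle1\rangle_\rho=c_\rho\,q^{-m^2/|\G|}
\lim_{v\to m\hbar}(m\hbar-v)\,\langle1\rangle_{1\oplus\det\rho}\ }
\end{equation}
where the right side is given by (\ref{glue}). The tangent bundle has $\rho=Q$, $c_1=0$ and
$k=r+1-1/|\G|$. The sector of the standard embedding is thus obtained from the pole at
$v=\hbar$ of the $(r+1)$--instanton term with trivial holonomy.

\section{Computation of the Green's functions}

From now on the gauge group is $SU(2)$, so $c_1=0$ and $U$ is twice the trivial
representation. We first compute $\langle\Tr\phi^2\rangle$ for an arbitrary holonomy. Since
$u_j=0$ for $j\ne0$, equation (\ref{monad}) gives
\begin{equation}\label{ch2}
\ch_2\cE=\sum_j{\rm rk}(\cR_j)\ch_2\cU_j+\sum_{j\ne0}c_1(\cU_j)\,c_1(\cR_j).
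\end{equation}
We show that $\int_Mc_1(\cU_j)=0$ for $j\neq0$, adapting a dimension count used for the
blow--up in \cite{NY1}.

Each point of $M_0$ is the direct sum of three pieces \cite{NakL,Nak09}. These are the ADHM
data of a bundle, on a module $V''$; the data of $n$ free $\G$--orbits in $\C^2$; and zero
data on a remaining module $V'''$. The module $U''=W+(Q-2)\otimes V''$ is the fibre of the
bundle at the origin, so it is a true representation. The corresponding stratum has
dimension at most $\dim M(V'',W)+2n$. By (\ref{dim}) this equals
\[
\dim M-2n-\langle V''',U''+U\rangle_\G .
\]
The scalar product is even and non--negative. If it vanishes, $V'''$ is orthogonal to both
$U$ and $U''$, hence to $U''-U=(2-Q)\otimes V'''$. Then $V'''$ is a null vector of the
affine Cartan matrix, that is, a multiple of the regular representation. Orthogonality to
$U$ then forces $V'''=0$. So the locus $V'''\ne0$ has dimension at most $\dim M-2$.

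The complex $\cU_j$ has rank zero. It is exact unless its first map fails to be injective
or its second fails to be surjective. In either case the ADHM data have a subquotient with
zero data, so $V'''\neq0$ at their image in $M_0$. The class $\pi_*(c_1(\cU_j)\cap[M])$ has
dimension $\dim M-1$ and is supported on a set of smaller dimension. It therefore vanishes.

By (\ref{ch2}), the class $\int_M\ch_2\cE$ is then constant on $X$. To find the constant,
note that $\ch_2\cE-v^2/4$ vanishes on $\ell$. Its integral over $X$ is thus its integral
over $\bar X$, which is $-k$. With (\ref{basic}) we obtain, for every fixed point $P$ and
every holonomy,
\begin{equation}\label{matone}
\boxed{\ \langle\Tr\phi^2(P)\rangle_W=
\Big(\frac{v^2}2-2|\G|\eps^2\,q\frac{\partial}{\partial q}\Big)\langle1\rangle_W\ }
\end{equation}

We next remove the $\Omega$--background on the Coulomb branch, where
$W=\chi\oplus\chi^{-1}$ and $\vec\lambda=(\xi,-\xi)$. Each coefficient of $\cF$ is even in
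$v$ and homogeneous of even degree, so
\begin{equation}
\cF=\cF_0+\eps_1\eps_2\,\cF_1+(\eps_1+\eps_2)^2\,\mathcal G+O(\eps_i^4).
\end{equation}
Here $\cF_0=-2q/v^2-5q^2/v^6-\dots$ is the instanton part of the Seiberg--Witten
prepotential \cite{NY1,NO}. Put $D=q\,\partial/\partial q$ and
\begin{equation}
u=\frac{v^2}2-2D\cF_0,\qquad y=\frac q{v^4}\,e^{-2\partial_v^2\cF_0},\qquad
\eta(y)=y^{1/24}\prod_{n\geq1}(1-y^n).
\end{equation}
Thus $u$ is the flat--space value of $\langle\Tr\phi^2\rangle$, and $y$ is the nome of the
Seiberg--Witten curve. In this normalization the genus one formula of
\cite[Section 7]{NY2} reads $e^{\cF_1}=(q/v^4)^{1/24}/\eta(y)$.

Take $\kappa=\sigma-2x[P]$, where $\sigma$ is a combination of exceptional curves and $x$
is a source for $\Tr\phi^2$. The integral over $X$ of a class of complex degree $d$ is
proportional to $\eps^{d-2}$, so only $d\le2$ matters. By (\ref{basic}), the exponent in
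(\ref{glue}) is
\[
\frac{\cF_0+\hbar^2\mathcal G}{|\G|\eps^2}+(r+1)\cF_1-2(\xi,\xi)\,\partial_v^2\cF_0
+xu+(\xi,\sigma)\,\partial_vu+\tfrac14(\sigma,\sigma)\,Du+O(\eps).
\]
The first term contains the volume divergence. It is removed on dividing by
$\cZ(\eps,\eps)^{1/|\G|}$, which also subtracts $\cF_1/|\G|$. The denominator of
(\ref{glue}) tends to $(-v^2)^{|H(2\xi)|}$. Using (\ref{count}) we arrive at
\begin{equation}\label{theta}
\boxed{\ \begin{aligned}
\lim_{\eps\to0}\frac{\langle e^{x\Tr\phi^2+O_\sigma}\rangle_W}{\cZ(\eps,\eps)^{1/|\G|}}
={}&\pm\,v^{2\Delta(\chi^2)}\left(\frac{(q/v^4)^{1/24}}{\eta(y)}\right)^{r+1-1/|\G|}
e^{xu+\frac14(\sigma,\sigma)Du}\\
&\times\sum_{\chi_\xi=\chi}y^{(\xi,\xi)}\,e^{(\xi,\sigma)\partial_vu}
\end{aligned}\ }
\end{equation}
The sign is $(-1)^{|H(2\xi)|}$. It is the same for all terms, because shifting $\xi$ by a
root changes $(\xi,\xi)$ by an integer. The fractional powers of $v$ combine into integer
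ones by (\ref{count}). In particular the normalized correlators of $(\Tr\phi^2)^n$ tend to
$u^n$, which answers the question of \cite{BT} on Matone's relation. The form of
(\ref{theta}) is the one suggested by the low--energy analysis of \cite{MW}. Its type $A$
counterpart is in \cite{BPSS}.

We can now compare with \cite{BT}. For $\G=\Z_2$ and non--trivial $\chi$, equation
(\ref{theta}) at $x=\sigma=0$ gives
\begin{equation}
-\frac{2q^{1/2}}{v^2}\Big(1+12\frac q{v^4}+294\frac{q^2}{v^8}+\dots\Big).
\end{equation}
With $2q^{1/2}=\Lambda^2$, the first term is the value $-\Lambda^2/v^2$ found there as the
Eguchi--Hanson radius $a$ tends to zero. The corresponding term of
$\langle\Tr\phi^2\rangle$ is $-\Lambda^2/2$.\footnote{Equation (4.14) of \cite{BT} is
printed with the opposite sign, although its integrand (4.13) is negative.} For $a\neq0$
the result of \cite{BT} is proportional to
\[
I(a)=\int_a^\infty\frac{dt}t\int_{-1}^1dc\ e^{-b\Sigma}
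\Big[(1-c^2)(t^4-a^4)+c^2\frac{(t^4+a^4)^2}{t^4}\Big],\qquad
\Sigma=t^2-\frac{a^4c^2}{t^2},
\]
where $b=2\pi^2|v|^2/g^2$ and $t$ is now the instanton size. This integral does not in fact
depend on $a$. With $\Xi=c\,(t^2-a^4/t^2)$, the integrand is
$\frac12e^{-b\Sigma}d\Sigma\wedge d\Xi=-\frac12d(\Xi\,e^{-b\Sigma}d\Sigma)$. On the edge
$t=a$ we have $\Xi=0$. On the edges $c=\pm1$ we have $\Xi=\pm\Sigma$, with
$0\le\Sigma<\infty$. Stokes' theorem gives
$I(a)=\int_0^\infty\Sigma\,e^{-b\Sigma}d\Sigma=1/b^2$ for every $a$.

We close with two non--toric examples, in units $\hbar=1$. For trivial holonomy write
$\langle1\rangle=1+Z_1q+Z_2q^2+\dots$, and put $\nu=4/|\G|$ and $s=1-v^2$. Then
$Z_1=2\nu/s$. The coefficient $Z_2$ is the sum of $Z_1^2/2$, the integral over $X$ of the
$q^2$ coefficient of (\ref{F2}), and one term for each root. Serre duality gives
$H(-\lambda)=1-H(\lambda)$. So a pair of roots $\pm\xi$ contributes
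$\prod_{w\in H(2\xi)}[(v+w)(v+w-1)]^{-1}+(v\to-v)$. For $D_4$, labelling the positive roots
by $(n_0;n_{1,1}n_{2,1}n_{3,1})$ up to permutations of the legs, (\ref{H}) gives
\[
\begin{array}{c|cccccc}
\xi&(0;100)&(1;000)&(1;100)&(1;110)&(1;111)&(2;111)\\ \hline
\text{number}&3&1&3&3&1&1\\
H(2\xi)&1,1,2,3&1,2,2,2&1,2,2,3&1,2,3,3&1,3,3,3&1,3,3,4
\end{array}
\]
Near $z=v+1=0$ the roots contribute $-z^{-4}+2z^{-3}-\frac74z^{-2}+\frac{43}{12}z^{-1}$,
while the term $\xi=0$ contributes $z^{-4}-2z^{-3}+\frac74z^{-2}-\frac{55}{16}z^{-1}$. The
three highest poles cancel, as section 4 requires. The full sum and its residue are
\begin{equation}
D_4:\qquad Z_2=\frac{v^4-38v^2+597}{2(v^2-1)(v^2-9)^2(v^2-16)},\qquad
\langle1\rangle_Q=\frac12\,q^{7/8}+\frac7{48}\,q^{15/8}+\dots
\end{equation}

For $E_8$ it is quicker to use the poles. By (\ref{glue}) they lie at multiples of $\eps$.
There is none at $v=0$, where the fixed locus is compact. At two instantons $V$ is twice
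the regular representation, so an admissible ideal can occur only if $S/\cI$ has dimension
at most $240$ and contains at most two invariants. The invariants of $\G$ have degrees
$0,12,20,24,\dots$ Up to degree $15$, doublets occur only in degrees $1,7,11,13$, once in
each \cite{Kos}. Generators of degree $13$ would leave three invariants, in degrees
$0,12,24$. The possible degrees of the generators are therefore $(1,1)$, $(7,7)$, $(11,11)$
and $(12,20)$, with at most one ideal in each case. By section 4, the even function $Z_2$
has at most simple poles, located at $v=\pm1,\pm7,\pm11,\pm16$. For large $v$, equations
(\ref{glue}), (\ref{F2}) and (\ref{basic}) give
\[
Z_2=\frac{2\nu^2}{s^2}+\frac{5\nu}{s^3}+\frac{8(r+1)+\#\{\text{roots}\}-27\nu}{s^4}+O(s^{-5}).
\]
With $\nu=1/30$, $r=8$ and $240$ roots, this fixes the numerator:
\begin{equation}\label{E8}
E_8:\qquad Z_2=\frac{s^2+498s+220320}{450\,s(s+48)(s+120)(s+255)} .
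\end{equation}
The poles at $v=1$ and $v=7$ give the two irreducible flat connections on the Poincar\'e
sphere:
\begin{equation}
\langle1\rangle_Q=\frac{q^{119/120}}{30}+\frac{q^{239/120}}{6000}+\dots,\qquad
\langle1\rangle_{Q'}=\frac{q^{191/120}}{540}+\dots
\end{equation}
The pole at $v=16$ provides an independent check. There the fibre in (\ref{fibre}) is a
single bundle. Its non--zero tangent weights, computed as in (\ref{extF}), are
$1,16,-15,10,-9,6,-5$, with product $-648000$. Equation (\ref{E8}) indeed gives
$(16-v)Z_2\to-1/648000$.

\section{Discussion}

We have determined $\langle1\rangle$ and $\langle\Tr\phi^2\rangle$ in $SU(2)$, $N=2$ SYM
theory for all $\G$, all holonomies and all instanton numbers. Two observations replace the
missing torus action. The fixed curve of a $D$ or $E$ manifold has a toric neighbourhood.
An irreducible holonomy is, up to a twist, the fibre at the origin of a symmetric instanton
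with abelian holonomy, whose size becomes a flat direction at $v=m\hbar$.

Our statements concern the equivariant integrals (\ref{def}) on the minimal resolution, and
we have not studied the convergence of the series in $q$. For irreducible holonomies we
have not computed correlators with several insertions. Since $v$ is tied to $\hbar$ in
(\ref{res}), the limit $\eps\to0$ of these sectors is a strong coupling limit, and it is
not covered by (\ref{theta}). Non--abelian holonomies of rank $N>2$ also remain open. For
these it is natural to try iterated residues of (\ref{glue}), which holds for all $N$.

The dependence on the Eguchi--Hanson radius was seen in \cite{BT} as an obstacle to
factorizing the gauge and gravitational integrations in supergravity. We have found that it
is absent from their integral, and our all--instanton expressions do not contain the sizes
of the exceptional curves either. It may therefore be worth returning to that problem.

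\end{document}
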